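\documentclass{article}
\usepackage{geometry,booktabs,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Does interpolation slow down random forests?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A forest of fully grown trees, built without resampling, fits every training label exactly. Arnould, Boyer and Scornet showed that the Median Random Forest (RF) is consistent in this regime, with risk $O((\log n)^{-(d-1)/2})$ for uniform inputs in dimension $d$. We replace this logarithmic rate by the minimax rate. We keep the median cuts, the single point per leaf and the absence of resampling, and change only the splitting directions. The resulting forest uses one random oblique direction per tree. Its risk over $\beta$-H\"older functions, $0<\beta\le1$, is $O(n^{-2\beta/(2\beta+d)})$ for every $d\ge3$. For $d=2$ the rate is $(\log n/n)^{\beta/(\beta+1)}$, and no median forest with data-independent directions does better. We also settle the axis-aligned case. The original Median RF has risk of exact order $(\log n)^{-(d-1)/2}$ for uniform inputs, and it is consistent for every input density and every square-integrable output. Randomizing its coordinate probabilities gives the rate $(\log n)^{-(d-1)}$, which attains the lower bound of Lin and Jeon.
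\end{abstract}

\section{Introduction}

Random Forests \cite{breiman} are usually grown very deep. When every tree sees the whole sample and every leaf holds one observation, the forest interpolates the data. Noise can then be removed only by averaging across trees, a mechanism put forward by Wyner et al.\ \cite{wyner}.

For kernel methods, interpolation is known to cost nothing in rate. Singular kernels give interpolating estimators that are consistent \cite{hilbert} and even minimax \cite{brt,chhor}, and the same holds for singularly weighted nearest neighbors \cite{xing}. Wang and Scott \cite{wangscott} represent a singular kernel on the sphere through weighted random partitions, and obtain a consistent interpolating ensemble.

For forests, the minimax results we know of give up interpolation. Mondrian and random tessellation forests keep many points in each leaf \cite{mondrian,oreilly}. Bagged nearest neighbors \cite{bcg} and the double bootstrap forest \cite{dbrf} average single labels, but rely on resamples of size $o(n)$. With one covariate, deep forests are inconsistent \cite{linjeon,csw}.

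The closest work is that of Arnould, Boyer and Scornet \cite{abs}. Their main result (Theorem 5.1 there) concerns the infinite interpolating Median RF, with uniform inputs, a regression function with bounded partial derivatives, and $n$ a power of two. It bounds the risk by $O((\log n)^{-(d-1)/2})$. The same power of $\log n$ appears for centered forests \cite{klusowski} and, up to factors of $\log\log n$, for deep kernel forests \cite{iakovidis}. The lower bound of Lin and Jeon \cite{linjeon} for axis-aligned forests that ignore the labels is $(\log n)^{-(d-1)}$. To our knowledge, no rate faster than that of \cite{abs} has been proved, with noisy labels, for a forest with one point per leaf and no resampling.

\medskip
\noindent\textbf{Contributions and outline.}
We study three interpolating median forests, which differ only in how the splitting directions are chosen.
\begin{itemize}
\item Median RF (Section \ref{sec:med}). We prove upper and lower bounds of order $(\log n)^{-(d-1)/2}$ for all $n$, so a faster rate requires other directions. We also prove consistency without any regularity of the regression function or of the input density.
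\item Dirichlet Median RF (Section \ref{sec:dir}). Letting each tree draw its own coordinate probabilities gives the rate $(\log n)^{-(d-1)}$. This is optimal for axis-aligned interpolating forests that ignore the labels.
\item Sheared Median RF (Section \ref{sec:shear}). Our main result, Theorem \ref{thm:main}, shows that one random oblique direction per tree gives the minimax rate when $d\ge3$. It covers finite forests and all densities bounded above and below. For $d=2$ a logarithm appears, and Theorem \ref{thm:plane} shows that no choice of data-independent directions removes it.
\end{itemize}
Table \ref{tab} collects the rates. The proofs are in Appendix \ref{sec:proofs}.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Interpolating forest & Upper bound & Matching lower bound holds for\\
\midrule
Median RF (upper bound from \cite{abs}) & $(\log n)^{-(d-1)/2}$ & this forest\\
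Dirichlet Median RF & $(\log n)^{-(d-1)}$ & axis-aligned cuts that ignore the labels\\
Sheared Median RF, $d=2$ & $(\log n/n)^{1/2}$ & median cuts, data-independent directions\\
Sheared Median RF, $d\ge3$ & $n^{-2/(d+2)}$ & all estimators\\
\bottomrule
\end{tabular}
\caption{Worst-case risk for Lipschitz regression functions and uniform inputs.}
\label{tab}
\end{table}

\section{Setting}

\paragraph{Framework}
Let $d\ge2$ and $n\ge3$. We observe i.i.d.\ copies $(X_i,Y_i)_{i\le n}$ of a pair $(X,Y)$ with $\E Y^2<\infty$. The law $\mu$ of $X$ has a density $p$ on $[0,1]^d$. We write $Y=f^\star(X)+\varepsilon$ with $\E[\varepsilon\mid X]=0$. The risk of an estimator is $\risk(f_n)=\E(f_n(X)-f^\star(X))^2$. Each result says which of the following assumptions it uses.
\begin{description}
\item[(U)] $X$ is uniform on $[0,1]^d$.
\item[(B)] $1/\kappa\le p\le\kappa$ on $[0,1]^d$, for some $\kappa\ge1$.
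\item[(H)] $\Var(\varepsilon\mid X)\le\sigma^2$, and $f^\star$ lies in the class $\mathcal H(\beta,L)$ of functions with $|f(x)-f(y)|\le L\|x-y\|^\beta$, where $0<\beta\le1$.
\end{description}
The setting of \cite{abs} is covered by (U) and (H) with $\beta=1$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, and also on $\kappa$ under (B). Their values may change from line to line.

\paragraph{Estimator}
All our trees use the median cut of \cite{abs}, in a direction that need not be a coordinate axis.

\begin{definition}[Median tree]
The root cell is $[0,1]^d$. A cell with one input is a leaf. A cell with $N\ge2$ inputs receives a direction $u\in\R^d\setminus\{0\}$. Let $t_1<\dots<t_N$ be the values $\langle u,X_i\rangle$ of its inputs, and let $r=\lfloor N/2\rfloor$. The cell is cut by the hyperplane $\langle u,x\rangle=(t_r+t_{r+1})/2$.
\end{definition}

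Ties have probability zero. The choice of directions involves a random variable $\Theta$, independent of the data, and never uses the labels. The directions are \emph{data-independent} if the direction at each node of the binary tree is a function of $\Theta$ alone.

Let $I(x,\Theta)$ be the index of the input in the leaf of $x$. With i.i.d.\ copies $\Theta_1,\dots,\Theta_M$ of $\Theta$, the finite and infinite forests are
\[
f_{M,n}(x)=\frac1M\sum_{m=1}^M Y_{I(x,\Theta_m)},\qquad
f_{\infty,n}(x)=\sum_{i=1}^nW_i(x)Y_i,\qquad W_i(x)=\P_\Theta\big(I(x,\Theta)=i\big).
\]
Since $I(X_i,\Theta)=i$, all these forests interpolate exactly: $f_{M,n}(X_i)=Y_i$ for every $i$. Our bounds hold for all $M\in\{1,2,\dots,\infty\}$.

\section{Median RF}\label{sec:med}

In the Median RF $f^{\rm Med}_{M,n}$, each node independently picks one of the $d$ coordinate directions uniformly at random.

\subsection{Exact rate}

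We consider a slightly larger family. In a \emph{mixed Median RF}, each tree first draws a probability vector $\pi=(\pi_1,\dots,\pi_d)$ from a fixed law. Its nodes then pick coordinates independently according to $\pi$. Put $k=\lfloor\log_2n\rfloor$. Let $K=(K_1,\dots,K_d)$ be multinomial with parameters $(k,\pi)$ given $\pi$, and let $K'$ be an independent copy of $K$. The vector $K$ counts the cuts along each coordinate on a path of length $k$.

\begin{proposition}\label{prop:collision}
Assume (U), and let $f_{M,n}$ be a mixed Median RF. Under (H),
\[
\risk(f_{M,n})\le CL^2\sum_{\ell=1}^d\E\,4^{-\beta K_\ell}+C\sigma^2\,\P(K=K')+\frac{\sigma^2}{M}.
\]
If $\Var(\varepsilon\mid X)=\sigma^2$, then $\risk(f_{M,n})\ge c\,\sigma^2\,\P(K=K')$ for every $f^\star$.
\end{proposition}

Thus the variance of the infinite forest is determined, up to constants, by the probability that two trees cut each coordinate equally often. The choice $\pi=(1/d,\dots,1/d)$ gives the next theorem.

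\begin{theorem}\label{thm:med}
Under (U) and (H),
\[
\risk(f^{\rm Med}_{M,n})\le CL^2\Big(1-\frac{1-4^{-\beta}}{d}\Big)^{\log_2n}+\frac{C\sigma^2}{(\log n)^{(d-1)/2}}+\frac{\sigma^2}{M}.
\]
Under (U), if $\Var(\varepsilon\mid X)=\sigma^2$, then $\risk(f^{\rm Med}_{M,n})\ge c\,\sigma^2(\log n)^{-(d-1)/2}$ for every $f^\star$.
\end{theorem}

For $\beta=1$, $M=\infty$ and $n$ a power of two, the upper bound is that of \cite{abs}, up to constants. The discussion in \cite[Section 5.1]{abs} asserts that it can be sharpened to $(\log n)^{-(d-1)}$. The lower bound shows that this is not possible for this forest.

\subsection{Consistency for every density}

\begin{theorem}\label{thm:universal}
Let $X$ have any density on $[0,1]^d$, and let $\E Y^2<\infty$. If $M_n\to\infty$ (the value $M_n=\infty$ is allowed), then $\risk(f^{\rm Med}_{M_n,n})\to0$.
\end{theorem}

Some condition on $\mu$ is needed. If $X$ is uniform on the main diagonal of the cube, every tree is the one-nearest-neighbor rule, which is inconsistent for noisy labels.

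\section{Dirichlet Median RF}\label{sec:dir}

The vector $K$ has about $k^{d-1}$ possible values, but in the Median RF it concentrates on about $k^{(d-1)/2}$ of them. Proposition \ref{prop:collision} suggests spreading it out. The \emph{Dirichlet Median RF} $f^{\rm Dir}_{M,n}$ is the mixed Median RF with
\[
\pi_\ell=\frac1{2d}+\frac{\Lambda_\ell}{2},\qquad \Lambda\text{ uniform on the probability simplex.}
\]
Linero \cite{linero} uses Dirichlet splitting probabilities for a different purpose, as a sparsity prior for Bayesian trees.

\begin{theorem}\label{thm:dir}
Under (U) and (H),
\[
\risk(f^{\rm Dir}_{M,n})\le CL^2\Big(1-\frac{1-4^{-\beta}}{2d}\Big)^{\log_2n}+\frac{C\sigma^2}{(\log n)^{d-1}}+\frac{\sigma^2}{M}.
\]
\end{theorem}

This rate is the square of that of the Median RF. It matches the following known bound, whose short proof we recall in the appendix.

\begin{proposition}[Lin and Jeon \cite{linjeon}]\label{prop:lj}
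Assume (U) and $\Var(\varepsilon\mid X)=\sigma^2$. Consider a forest whose trees are built without the labels and whose leaves are axis-aligned boxes, each containing exactly one of the $n$ inputs. Its risk is at least $c\,\sigma^2(\log n)^{-(d-1)}$.
\end{proposition}

\section{Sheared Median RF}\label{sec:shear}

\subsection{Construction}

By Proposition \ref{prop:lj}, a median forest needs oblique cuts to reach a polynomial rate. Cuts along random linear combinations of the features go back to Breiman's Forest-RC \cite{breiman}. We use a single combination per tree, for all of its deep cuts.

\begin{definition}[Sheared Median RF]
Fix an integer $s\ge0$. Each tree of the forest $f^{\rm Sh}_{M,n}$ draws $\xi$ uniformly on $[-1,1]^{d-1}$ and is grown in two stages.
\begin{enumerate}
\item Nodes of depth less than $s$ cut one of the first $d-1$ coordinates. The \emph{cyclic rule} takes these coordinates in turn. The \emph{longest-side rule} takes the one along which the cell is longest, with ties going to the smallest index.
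\item All other nodes use the direction $u=(\xi,1)$, until each leaf contains one input.
\end{enumerate}
\end{definition}

With the cyclic rule the directions are data-independent, as in the Median RF. The longest-side rule serves to handle non-uniform inputs.

\subsection{Minimax rate}

Set $\lambda_n=1$ if $d\ge3$, and $\lambda_n=\log n$ if $d=2$.

\begin{theorem}\label{thm:main}
Assume (H). Assume either (U) and the cyclic rule, or (B) and the longest-side rule. Let $h=2^{-s/(d-1)}$ and suppose that $nh^d\ge1$. Then
\begin{equation}\label{eq:main}
\risk(f^{\rm Sh}_{M,n})\le CL^2h^{2\beta}+C\sigma^2\Big(h^2+\frac{\lambda_n}{nh^d}\Big)+\frac{\sigma^2}{M}.
\end{equation}
In particular, if $s=\big\lfloor\frac{d-1}{2\beta+d}\log_2(n/\lambda_n)\big\rfloor$ and $M\ge n^{2\beta/(2\beta+d)}$, then
\[
\risk(f^{\rm Sh}_{M,n})\le C(L^2+\sigma^2)\times
\begin{cases}
n^{-2\beta/(2\beta+d)}&\text{if }d\ge3,\\
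(\log n/n)^{\beta/(\beta+1)}&\text{if }d=2.
\end{cases}
\]
\end{theorem}

Under (U) with Gaussian noise, every estimator has worst-case risk over $\mathcal H(\beta,L)$ of order at least $n^{-2\beta/(2\beta+d)}$; see \cite{stone82} or \cite[Theorem 3.2]{gkkw}. For $d\ge3$, the Sheared Median RF is therefore rate-optimal while it interpolates exactly. Under the assumptions of \cite{abs}, the rate improves from $(\log n)^{-(d-1)/2}$ to $n^{-2/(d+2)}$.

\begin{remark}
The following picture motivates the construction; the proof does not rely on it. The first stage produces columns of width about $h$, each holding about $N=nh^{d-1}$ inputs. The second stage slices each column into parallel slabs of thickness about $1/N$, with a random slope. The slab of $X_i$ reaches a point at distance $r\le h$ with probability of order $1/(Nr)$. The forest thus behaves like a smoother with kernel $\|z\|^{-1}\ind_{\|z\|\le h}$, one of the singular kernels of Belkin, Rakhlin and Tsybakov \cite{brt}. The square of this kernel is integrable when $d\ge3$, and its integral diverges logarithmically when $d=2$.
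\end{remark}

\subsection{The logarithm in dimension two}

\begin{theorem}\label{thm:plane}
Let $d=2$, $0<\beta\le1$ and $L>0$. Assume (U) and $\Var(\varepsilon\mid X)=\sigma^2>0$. There are $c>0$ and $n_0$, depending only on $\beta,L,\sigma$, such that for $n\ge n_0$ every forest of median trees with data-independent directions satisfies
\[
\sup_{f^\star\in\mathcal H(\beta,L)}\risk(f_{M,n})\ge c\Big(\frac{\log n}{n}\Big)^{\beta/(\beta+1)}.
\]
\end{theorem}

The directions may have any joint law, and this law may depend on $n,\beta,L,\sigma$. Together with Theorem \ref{thm:main}, this gives the best rate for such forests in every dimension $d\ge2$.

\section{Conclusion}

The logarithmic rate of the interpolating Median RF comes from its splitting directions. Uniformly chosen coordinates give exactly $(\log n)^{-(d-1)/2}$, and the best choice of coordinates gives $(\log n)^{-(d-1)}$. One oblique direction per tree gives the minimax rate when $d\ge3$. Although interpolation fixes the depth of the trees, the switching depth $s$ remains free and acts as a bandwidth.

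Our results are for fixed $d$, and our choice of $s$ uses $\beta$. They do not cover cuts that depend on the labels, such as those of Breiman's forest.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Notation and preliminary results}

Let $\Theta'$ be an independent copy of $\Theta$, and write $I=I(X,\Theta)$ and $I'=I(X,\Theta')$. Define
\[
B_n=\E\big(f^\star(X_I)-f^\star(X)\big)^2,\qquad V_n=\E\sum_{i=1}^nW_i(X)^2=\P(I=I').
\]
Expressing the variance through two independent trees is standard \cite{biau,klusowski,abs}.

\begin{lemma}\label{lem:decomp}
Consider a forest built without the labels, with one input per leaf.
\begin{enumerate}
\item[(a)] If $\Var(\varepsilon\mid X)\le\sigma^2$, then $\risk(f_{M,n})\le B_n+\sigma^2(V_n+1/M)$.
\item[(b)] If $\Var(\varepsilon\mid X)=\sigma^2$, then $\risk(f_{M,n})\ge\E\big(\sum_iW_i(X)f^\star(X_i)-f^\star(X)\big)^2+\sigma^2V_n$.
\item[(c)] Under (U), every measurable $g\ge0$ on $\R^d$ satisfies $\big(\E g(X_I-X)\big)^2\le nV_n\int g^2$.
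\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat W_i$ be the weight of $Y_i$ in $f_{M,n}(X)$, and let $\varsigma(x)=\Var(\varepsilon\mid X=x)$. Given the inputs and the trees, the noises are independent and centered. Hence
\begin{equation}\label{eq:decomp}
\risk(f_{M,n})=\E\Big(\sum_i\widehat W_if^\star(X_i)-f^\star(X)\Big)^2+\E\sum_i\widehat W_i^2\,\varsigma(X_i).
\end{equation}
By Jensen's inequality, the first term is at most $B_n$ and at least its value for $M=\infty$. Also $\E\sum_i\widehat W_i^2=1/M+(1-1/M)V_n$, which lies between $V_n$ and $V_n+1/M$. This proves (a) and (b). For (c), apply the Cauchy--Schwarz inequality to $\E g(X_I-X)=\E\sum_iW_i(X)g(X_i-X)$, and use $\E g(X_i-X)^2\le\int g^2$.
\end{proof}

\paragraph{Outer cells}
Fix deterministic directions $(u_v)$, one for each node $v$. Let $A_v$ be the cell of $v$, $|v|$ its depth, and $n_v$ its number of inputs. The number $n_v$ is deterministic and equals $n2^{-|v|}$ rounded up or down. In particular, every leaf has depth at least $k=\lfloor\log_2n\rfloor$. Read from the bottom up, the split nodes on a path hold at least $2,3,5,9,\dots$ inputs. Summing over these nodes,
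\begin{equation}\label{eq:path}
\sum_v n_v^{-1}\le2,\qquad \sum_v n_v^{-1/2}\le4.
\end{equation}

A midpoint cut depends on inputs on both of its sides, so the inputs in $A_v$ are not i.i.d.\ given $A_v$. We restore this property by enlarging the cells. The \emph{outer cell} of the root is $[0,1]^d$. If $v$ is cut between $t_r$ and $t_{r+1}$, its lower and upper children have outer cells
\[
O_{v-}=O_v\cap\{\langle u_v,\cdot\rangle<t_{r+1}\},\qquad O_{v+}=O_v\cap\{\langle u_v,\cdot\rangle>t_r\}.
\]
Let $\mathcal F_v$ be generated by the thresholds that define $O_v$ and by the index sets of the nodes from the root to $v$. Write $\|\cdot\|_{L^q}$ for the $L^q$ norm of a random variable. The Beta products below parallel those of Duroux and Scornet \cite{duroux}.

\begin{lemma}\label{lem:outer}
For any density $p$ and any deterministic directions, the following hold.
\begin{enumerate}
\item[(a)] $A_v\subset O_v$, and $\frac12(X_i+O_v)\subset A_v$ for each $X_i\in A_v$.
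\item[(b)] Given $\mathcal F_v$, the inputs in $A_v$ are i.i.d.\ with law $\mu(\cdot\mid O_v)$.
\item[(c)] For each integer $q\ge1$, $\|\mu(O_v)\|_{L^q}\le e^{2q+2}\,2^{-|v|}$. Under (U) with coordinate directions, $\|\side_\ell(O_v)\|_{L^q}\le e^{2q+2}\,2^{-K_\ell(v)}$, where $K_\ell(v)$ counts the cuts along coordinate $\ell$ above $v$.
\item[(d)] Let $\mathcal V$ be the set of leaves, or the set of nodes of a given depth $j\le k$. For every $x\in[0,1]^d$, $\E\,\#\{v\in\mathcal V:x\in O_v\}\le e^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inclusion is clear. For the second, let $z\in O_v$ and consider a cut above $v$, with direction $u$, at which the path takes the lower child. Then $\langle u,X_i\rangle\le t_r$ and $\langle u,z\rangle<t_{r+1}$, so $(X_i+z)/2$ lies below the cut. Upper children are symmetric.

(b) We use induction on the depth. Suppose that, given $\mathcal F_v$, the $N=n_v$ inputs are i.i.d.\ with law $\mu(\cdot\mid O_v)$. Condition further on $t_{r+1}$ and on the set of indices of the $r$ lowest projections. These $r$ inputs are then i.i.d.\ with the same law conditioned on $\langle u_v,\cdot\rangle<t_{r+1}$. This is the claim for $v-$, and $v+$ is symmetric.

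(c) Let $G$ be the distribution function of the projection under $\mu(\cdot\mid O_v)$; it is continuous. For a child $w$ of $v$, the ratio $\mu(O_w)/\mu(O_v)$ equals $G(t_{r+1})$ or $1-G(t_r)$. Given $\mathcal F_v$, its law is therefore ${\rm Beta}(n_w+1,N-n_w)$. This law is deterministic, so the ratios along a path are independent. Since $n_w\le(N+1)/2$, the $q$-th moment of the ratio is
\[
\prod_{a=0}^{q-1}\frac{n_w+1+a}{N+1+a}\le2^{-q}\Big(1+\frac{q+1}{N}\Big)^q.
\]
Multiply along the path and use \eqref{eq:path}. Under (U) with coordinate directions, $\side_\ell(O_v)$ is the product of the ratios at the cuts along $\ell$, so the same argument applies.

(d) A point $x\in O_v$ lies in both outer children only if exactly $r$ of the $N$ projections are below $\langle u_v,x\rangle$. By (b) and Stirling's bounds, this has conditional probability at most
\[
\max_{0\le y\le1}\binom Nr y^r(1-y)^{N-r}\le\sqrt{\frac{N}{2\pi r(N-r)}}\le N^{-1/2}.
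\]
Hence $\E[\ind_{x\in O_{v-}}+\ind_{x\in O_{v+}}\mid\mathcal F_v]\le(1+n_v^{-1/2})\ind_{x\in O_v}$. By induction from $\mathcal V$ up to the root, the expected count is at most the largest product of the factors $1+n_v^{-1/2}$ along a path. By \eqref{eq:path}, this is at most $e^4$.
\end{proof}

For data-independent directions, we apply this lemma conditionally on $\Theta$.

\subsection{Proofs of Section \ref{sec:med} (Median RF)}

Given the data, $\pi$ and $x$, the coordinates met on the path of $x$ are i.i.d.\ with law $\pi$. So the conditional law of $I(x,\Theta)$ does not change if we draw one coordinate per depth and use it at all nodes of that depth. (The analogous fact for centered kernel forests is in \cite{iakovidis}.) The quantities $W_i$, $B_n$ and $V_n$ depend only on this law, and we use this version of the trees throughout the subsection. Then $K=K(\Theta)$ counts the coordinates drawn at the first $k$ depths, and $K'=K(\Theta')$.

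\subsubsection{Proof of Proposition \ref{prop:collision} (Risk of a mixed Median RF)}

Put $\chi=\P(K=K')$. By Lemma \ref{lem:decomp}, it suffices to bound $B_n$ and to show that $c\chi\le V_n\le C\chi$.

The Cauchy--Schwarz inequality gives $\P(K-K'=z)\le\chi$ for all $z\in\mathbb Z^d$. Also $\sum_\ell\max(K_\ell,K'_\ell)=k+\frac12\|K-K'\|_1$ and $n\le2^{k+1}$. Therefore
\begin{equation}\label{eq:overlap}
n\,\E\prod_{\ell}2^{-\max(K_\ell,K'_\ell)}\le2\chi\sum_{z\in\mathbb Z^d}2^{-\|z\|_1/2}\le C\chi.
\end{equation}
Let $S_\ell$ and $S'_\ell$ be the side lengths of the leaf of $X_1$ in the trees $\Theta$ and $\Theta'$. By exchangeability of the inputs and Lemma \ref{lem:outer}(a),(c),
\begin{equation}\label{eq:sides}
\E[S_\ell^q\mid\Theta]=\frac1n\sum_{v\text{ leaf}}\E[\side_\ell(A_v)^q\mid\Theta]\le\big(e^{2q+2}\,2^{-K_\ell}\big)^q.
\end{equation}

\paragraph{Upper bound on the variance}
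The event $I=I'=1$ means that $X$ lies in both leaves of $X_1$. Apply H\"older's inequality given $(\Theta,\Theta')$, then \eqref{eq:sides} with $q=d$, then \eqref{eq:overlap}:
\[
V_n\le n\,\E\prod_\ell\min(S_\ell,S'_\ell)\le Cn\,\E\prod_\ell2^{-\max(K_\ell,K'_\ell)}\le C\chi.
\]
No independence between the side lengths is needed.

\paragraph{Bias}
H\"older's inequality and \eqref{eq:sides} with $q=d+2$ give
\begin{equation}\label{eq:displ}
\E\big[(X_I^{(\ell)}-X^{(\ell)})^2\mid\Theta\big]\le n\,\E\Big[S_\ell^2\prod_jS_j\,\Big|\,\Theta\Big]\le C4^{-K_\ell}.
\end{equation}
Since $\|z\|^{2\beta}\le\sum_\ell|z^{(\ell)}|^{2\beta}$, Jensen's inequality yields $B_n\le CL^2\sum_\ell\E\,4^{-\beta K_\ell}$.

\paragraph{Lower bound on the variance}
For $a\in\mathbb Z^d$, let $R_a=\prod_\ell[-b2^{-a_\ell},b2^{-a_\ell}]$. By \eqref{eq:displ} and Markov's inequality, we can choose $b=b(d)$ so that $\P(X_I-X\in R_K\mid\Theta)\ge1/2$. Let $m(a)=\P(K=a)$ and $g=\sum_am(a)\ind_{R_a}$. Then
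\[
\E g(X_I-X)\ge\E\big[m(K)\ind_{X_I-X\in R_K}\big]\ge\tfrac12\E\,m(K)=\chi/2.
\]
By \eqref{eq:overlap}, $n\int g^2=n\,\E\vol(R_K\cap R_{K'})\le C\chi$. Lemma \ref{lem:decomp}(c) now gives $V_n\ge c\chi$. \qed

\subsubsection{Proof of Theorem \ref{thm:med} (Exact rate)}

Here $K_\ell$ is binomial with parameters $(k,1/d)$, so $\E\,4^{-\beta K_\ell}=(1-(1-4^{-\beta})/d)^k$. Richmond and Shallit \cite{richmond} prove that, for fixed $d$ and $k\to\infty$,
\[
\P(K=K')=d^{-2k}\sum_{a_1+\dots+a_d=k}\binom{k}{a_1,\dots,a_d}^2\sim d^{d/2}(4\pi k)^{-(d-1)/2}.
\]
Proposition \ref{prop:collision} gives both bounds. \qed

\subsubsection{Proof of Theorem \ref{thm:universal} (Consistency for every density)}

We follow the scheme of Stone's theorem \cite{stone77}.

\paragraph{Step 1: domination}
Write $X_v$ for the input in the leaf $v$. For $g\ge0$, parts (a), (b) and (d) of Lemma \ref{lem:outer} give
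\begin{equation}\label{eq:stone}
\E g(X_I)\le\E\sum_{v\text{ leaf}}\mu(O_v)g(X_v)=\E\sum_{v\text{ leaf}}\int_{O_v}g\,d\mu\le e^4\,\E g(X).
\end{equation}

\paragraph{Step 2: bias}
We average side lengths, as is classical for median trees \cite[Chapter 20]{dgl}. A level of cuts along $\ell$ halves the average of $\side_\ell(A_v)$ over the nodes of a level. Other cuts leave it unchanged. At depth $j\le k$, this average therefore has expectation $\gamma^{2j}$, where $\gamma=(1-1/(2d))^{1/2}$. By Lemma \ref{lem:outer}(a), $\diam(O_v)^2\le4\diam(A_v)^2\le4\sum_\ell\side_\ell(A_v)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:outer}(c) give
\begin{equation}\label{eq:diam}
\E\sum_{|v|=j}\mu(O_v)\diam(O_v)\le\Big(2^j\sum_{|v|=j}\E\mu(O_v)^2\Big)^{1/2}\Big(2^{-j}\sum_{|v|=j}\E\diam(O_v)^2\Big)^{1/2}\le C\gamma^j.
\end{equation}
With $j=k$ we get $\E\|X_I-X\|\to0$, so $B_n\to0$ when $f^\star$ is Lipschitz. Lipschitz functions are dense in $L^2(\mu)$. By \eqref{eq:stone}, it follows that $B_n\to0$ for every $f^\star\in L^2(\mu)$.

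\paragraph{Step 3: variance}
Let $V_N(\nu)$ denote the value of $\P(I=I')$ when the $N$ inputs and the test point have law $\nu$. If $\nu$ is a law on a box $O$, and $U_O$ is the uniform law on $O$, then
\[
V_N(\nu)\le V_N(U_O)+(N+1)\,d_{\rm TV}(\nu,U_O).
\]
The forest is invariant under translation and rescaling of each coordinate. Hence $V_N(U_O)\le C(\log N)^{-(d-1)/2}$, by the two preceding proofs.

Fix an integer $r\ge2$, take $n$ with $k\ge r$, and let $j=k-r$. Nodes of depth $j$ hold between $2^r$ and $2^{r+1}$ inputs. By Jensen's inequality, $\P(I=I')$ can only increase if the two trees share their first $j$ levels. Below a node $v$ of depth $j$, they are then two independent trees grown on the inputs in $A_v$. Enlarge the range of the test point from $A_v$ to $O_v$ and use Lemma \ref{lem:outer}(b). This gives
\[
V_n\le\E\sum_{|v|=j}\mu(O_v)\,V_{n_v}\big(\mu(\cdot\mid O_v)\big)\le Cr^{-(d-1)/2}+2^{r+2}\,\E\sum_{|v|=j}T(O_v),
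\]
where $T(O)=\mu(O)\,d_{\rm TV}(\mu(\cdot\mid O),U_O)=\frac12\int_O|p-p_O|$ and $p_O$ is the average of $p$ on $O$.

Let $g$ be a Lipschitz function and $\delta>0$. If $\diam O\le\delta$, then $T(O)\le\int_O(|p-g|+\delta\operatorname{Lip}(g))$. Otherwise $T(O)\le\mu(O)\le\mu(O)\diam(O)/\delta$. By Lemma \ref{lem:outer}(d) and \eqref{eq:diam},
\[
V_n\le Cr^{-(d-1)/2}+C2^r\Big(\int|p-g|+\delta\operatorname{Lip}(g)+\frac{\gamma^{k-r}}{\delta}\Big).
\]
Let $n\to\infty$, then $\delta\to0$, then $g\to p$ in $L^1$, and finally $r\to\infty$. We obtain $V_n\to0$.

\paragraph{Step 4: conclusion}
The first term of \eqref{eq:decomp} is at most $B_n$. By \eqref{eq:stone}, for every $t>0$ the second term is at most
\[
t\,(V_n+1/M_n)+e^4\,\E\big[\varsigma(X)\ind_{\varsigma(X)>t}\big].
\]
Let $n\to\infty$ and then $t\to\infty$. \qed

\subsection{Proofs of Section \ref{sec:dir} (Dirichlet Median RF)}

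\subsubsection{Proof of Theorem \ref{thm:dir} (Upper bound)}

Since $\pi_\ell\ge1/(2d)$, we have $\E\,4^{-\beta K_\ell}\le(1-(1-4^{-\beta})/(2d))^k$.

Each of the $k$ coordinates can be drawn by tossing a fair coin, and then sampling either uniformly or from $\Lambda$. Condition on the coins, and let $b$ be the number of draws from $\Lambda$. The counts of these $b$ draws are independent of the other draws. By the Dirichlet integral, they equal a given $(a_1,\dots,a_d)$ with sum $b$ with probability
\[
\frac{b!}{\prod_\ell a_\ell!}\cdot\frac{(d-1)!\prod_\ell a_\ell!}{(b+d-1)!}=\binom{b+d-1}{d-1}^{-1}.
\]
Therefore
\begin{align*}
\P(K=K')\le\max_a\P(K=a)&\le2^{-k}\sum_{b=0}^k\binom kb\binom{b+d-1}{d-1}^{-1}\\
&=2^{-k}\binom{k+d-1}{d-1}^{-1}\sum_{b=0}^k\binom{k+d-1}{b+d-1}\le2^{d-1}\binom{k+d-1}{d-1}^{-1}.
\end{align*}
The right side is at most $C(\log n)^{-(d-1)}$. Apply Proposition \ref{prop:collision}. \qed

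\subsubsection{Proof of Proposition \ref{prop:lj} (Lower bound of Lin and Jeon)}

If $W_i(X)>0$, the box with opposite corners $X$ and $X_i$ contains no other input. Let $H$ be the number of indices $i$ with this property. Summing over the $2^d$ orthants at $X$,
\[
\E H\le2^dn\int_{[0,1]^d}\Big(1-\prod_\ell z^{(\ell)}\Big)^{n-1}dz=2^dn\int_0^1(1-t)^{n-1}\frac{\log^{d-1}(1/t)}{(d-1)!}\,dt\le C(\log n)^{d-1}.
\]
The last step splits the integral at $t=1/n$. The weights sum to one, so $V_n\ge\E[1/H]\ge1/\E H$. Apply Lemma \ref{lem:decomp}(b). \qed

\subsection{Proofs of Section \ref{sec:shear} (Sheared Median RF)}

\subsubsection{Proof of Theorem \ref{thm:main} (Minimax rate)}

Under (U) we take $\kappa=1$. Let $N=n2^{-s}=nh^{d-1}$. Since $nh^d\ge1$, we have
\[
N\ge n^{1/d},\qquad 1/N\le h,\qquad 1/n\le h^2.
\]
Always $B_n\le dL^2$ and $V_n\le1$, so \eqref{eq:main} is immediate when $h$ is bounded below by a constant. We may therefore assume that $h$ is smaller than any given constant. Since $n\ge h^{-d}$, we may also assume that $n$ is large and that $\log n/N$ is small.

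Write $x=(\bar x,x^{(d)})$ with $\bar x\in[0,1]^{d-1}$. Let $\bar\mu$ be the law of $\bar X$, and let $\bar\mu_n$ be the empirical law of $\bar X_1,\dots,\bar X_n$. Let $\mathcal G=\sigma(\bar X_1,\dots,\bar X_n)$. The first stage is $\mathcal G$-measurable and is the same for all trees. Its cells have the form $Q\times[0,1]$, and we call $Q$ the \emph{base}. The $2^s$ cells of depth $s$ are the \emph{columns}. Each holds between $N/2$ and $2N$ inputs.

\paragraph{Step 1: the columns}
Let $\mathcal S$ be the class of intersections of at most $2d-1$ open or closed half-spaces of $\R^{d-1}$. It has finite VC dimension, so its shatter coefficient $\mathbb S(2n)$ is polynomial in $n$. We use the Vapnik--Chervonenkis inequalities for relative deviations \cite[Theorem 5.1]{bbl}. They state that each of
\[
\sup_{S\in\mathcal S}\frac{\bar\mu(S)-\bar\mu_n(S)}{\sqrt{\bar\mu(S)}}\qquad\text{and}\qquad\sup_{S\in\mathcal S}\frac{\bar\mu_n(S)-\bar\mu(S)}{\sqrt{\bar\mu_n(S)}}
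\]
is at most $2\sqrt{(\log\mathbb S(2n)+\log(4/\delta))/n}$ with probability at least $1-\delta$. Hence there is an event $\Omega_0\in\mathcal G$, of probability at least $1-1/n$, on which
\begin{equation}\label{eq:vc}
\big|\sqrt{\bar\mu_n(S)}-\sqrt{\bar\mu(S)}\big|\le\eta:=\sqrt{C\log n/n}\qquad\text{for all }S\in\mathcal S.
\end{equation}
The complement of $\Omega_0$ contributes at most $dL^2h^2$ to $B_n$ and at most $h^2$ to $V_n$. From now on we condition on $\mathcal G$ and work on $\Omega_0$.

We claim that, for a constant $C_1$,
\begin{equation}\label{eq:base}
\text{the base of every column has $\ell_1$-diameter at most }C_1h.
\end{equation}
A base $Q$ of depth $j\le s$ has $|\bar\mu_n(Q)-2^{-j}|\le1/n$. By \eqref{eq:vc}, $\bar\mu(Q)=2^{-j}(1+O(\epsilon_j))$, where $\epsilon_j=2^{j/2}\eta$. The sum $\sum_{j\le s}\epsilon_j\le C\sqrt{\log n/N}$ is small.

Under (U) with the cyclic rule, a cut at depth $j$ therefore multiplies the side being cut by $\frac12(1+O(\epsilon_{j+1}))$. Each side is cut at least $\lfloor s/(d-1)\rfloor$ times, which proves \eqref{eq:base}.

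Under (B) with the longest-side rule, each child has at least $1/4$ of the $\bar\mu$-measure of its parent. It thus has at least a fraction $\theta=1/(4\kappa^2)$ of its volume. By induction on the depth, the shortest side of a base is at least $\theta$ times its longest side. At depth $s$ the volume of a base is at most $2\kappa h^{d-1}$, which again proves \eqref{eq:base}.

We assume below that $C_1h\le1/2$.

\paragraph{Step 2: the second stage and the bias}
Given $\mathcal G$, the variables $Z_j=X_j^{(d)}$ are independent, with densities between $\kappa^{-2}$ and $\kappa^2$ on $[0,1]$. In particular,
\begin{equation}\label{eq:gap}
\P(|Z_j-t|\ge a\mid\mathcal G)\le e^{-a/\kappa^2}\qquad\text{for all }t\in[0,1],\ a\ge0.
\end{equation}
Fix a test point $x$, and let $J$ be the index set of its column. For $j\in J$, put
\[
y_j=\bar X_j-\bar x,\qquad t_j(\xi)=x^{(d)}-\langle\xi,y_j\rangle,\qquad\Delta_j(\xi)=Z_j-t_j(\xi)=\langle(\xi,1),X_j-x\rangle.
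\]
The second stage separates each pair of consecutive projections in the column at their midpoint. Hence $I(x,\xi)$ is the index $j\in J$ that minimizes $|\Delta_j(\xi)|$.

By \eqref{eq:base}, $|\langle\xi,y_j\rangle|\le\|y_j\|_1\le C_1h$. It follows that
\[
\|X_{I(x,\xi)}-x\|\le3C_1h+\min_{j\in J}|Z_j-x^{(d)}|.
\]
By \eqref{eq:gap}, the minimum has second moment at most $C/N^2\le Ch^2$. Jensen's inequality gives
\begin{equation}\label{eq:bias}
B_n\le CL^2h^{2\beta}.
\end{equation}

\paragraph{Step 3: two trees rarely select the same input}
Let $\xi,\xi'$ be the slopes of two independent trees. Define
\[
\nu=\#\{j\in J:t_j(\xi)\in[0,1]\},\qquad\nu'=\#\{j\in J:t_j(\xi')\in[0,1]\}.
\]
These counts do not depend on the $Z_j$. Put
\[
q(x,\xi)=\P(I=I',\ \nu'\ge\nu\mid\mathcal G,X=x,\xi),\qquad\rho^2=\frac{\log n}{N}+\frac{\lambda_n}{nh^d}.
\]
By symmetry, $\P(I=I'\mid\mathcal G)\le2\,\E[q(X,\xi)\mid\mathcal G]$. We claim that
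\begin{equation}\label{eq:q}
q(x,\xi)\le C\min\Big(1,\frac{\rho^2N^2}{\nu^2}\Big).
\end{equation}
This is clear for $\nu\le1$, because $\rho N\ge1$. Let $\nu\ge2$, $b=\nu/(4\kappa^2)$ and $i\in J$.

The event $I=i$ requires $|\Delta_j(\xi)|\ge|\Delta_i(\xi)|$ for all $j\in J$. Given $Z_i$, $\xi$ and $\xi'$, its probability is at most $\exp(-(\nu-1)|\Delta_i(\xi)|/\kappa^2)$, by \eqref{eq:gap}. The analogous bound holds for $I'=i$. On $\{\nu'\ge\nu\}$, the geometric mean of these two bounds gives
\[
\P(I=I'=i\mid\mathcal G,X=x,Z_i,\xi,\xi')\le e^{-b|\Delta_i(\xi)|}\,e^{-b|\Delta_i(\xi')|}.
\]
We integrate over $\xi'$ first. The density of $\langle\xi',y_i\rangle$ is at most $1/(2\|y_i\|_\infty)$. So, whatever the value of $Z_i$, the second factor has mean at most $\min(1,1/(b\|y_i\|_\infty))$. The first factor then has mean at most $2\kappa^2/b$ with respect to $Z_i$. Summing over $i$,
\begin{equation}\label{eq:sum}
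q(x,\xi)\le\frac C\nu\sum_{i\in J}\min\Big(1,\frac1{\nu\|y_i\|_\infty}\Big)=\frac C\nu\int_0^1\#\Big\{i\in J:\|y_i\|_\infty<\frac1{\nu t}\Big\}\,dt.
\end{equation}
Apply \eqref{eq:vc} to cubes centered at $\bar x$, and use \eqref{eq:base}. For all $a>0$, we get
\[
\#\{i\in J:\|y_i\|_\infty<a\}\le C\log n+Cn\min(h,a)^{d-1}.
\]
Splitting the integral at $t=1/(\nu h)$, and using $\nu h\le n$ when $d=2$, we also have
\[
\int_0^1\min\Big(h,\frac1{\nu t}\Big)^{d-1}dt\le\frac{2\lambda_nh^{d-2}}{\nu}.
\]
So \eqref{eq:sum} gives $q(x,\xi)\le C\log n/\nu+C\lambda_nnh^{d-2}/\nu^2$. Since $\nu\le2N$ and $nh^{d-2}=N^2/(nh^d)$, this proves \eqref{eq:q}.

\paragraph{Step 4: integration over the test point}
If $C_1h\le x^{(d)}\le1-C_1h$, then $\nu=\#J\ge N/2$, and \eqref{eq:q} gives $q(x,\xi)\le C\rho^2$. It remains to treat the event $\mathcal E=\{X^{(d)}\notin[C_1h,1-C_1h]\}$, on which $\nu$ may be small.

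Fix $\xi$, and suppose that $x^{(d)}<C_1h$. Every $j\in J$ with $\langle\xi,y_j\rangle\le0$ has $t_j(\xi)\in[0,2C_1h]\subset[0,1]$. Thus
\[
\nu\ge\tau(\bar x):=\#\{j\in J:\langle\xi,\bar X_j\rangle\le\langle\xi,\bar x\rangle\}.
\]
Let $Q$ be the base of a column and let $r\ge0$. The set $\{\bar x\in Q:\tau(\bar x)\le r\}$ is either $Q$ or the intersection of $Q$ with a half-space, and it contains at most $r$ of the $\bar X_j$. By \eqref{eq:vc}, its $\bar\mu$-measure is at most $2r/n+2\eta^2$. There are $n/N$ columns, and $\P(X^{(d)}<C_1h\mid\bar X)\le\kappa^2C_1h$. The case $x^{(d)}>1-C_1h$ is symmetric. Hence
\[
\P(\mathcal E,\ \nu\le r\mid\mathcal G,\xi)\le Ch\,\frac{r+\log n}{N}.
\]
We have $\log n/N\le\sqrt{\log n/N}\le\rho$. With \eqref{eq:q}, this gives
\[
\E[\ind_{\mathcal E}\,q(X,\xi)\mid\mathcal G]\le C\int_0^1\P\Big(\mathcal E,\ \nu\le\frac{\rho N}{\sqrt t}\,\Big|\,\mathcal G\Big)dt\le Ch\rho.
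\]
Altogether, $V_n\le C(\rho^2+h\rho+h^2)\le C(\rho^2+h^2)$.

\paragraph{Step 5: conclusion}
If $h\le1/\log n$, then $\log n/N=h\log n/(nh^d)\le1/(nh^d)$. Otherwise $\log n/N\le n^{-1/d}\log n\le C/\log^2n\le Ch^2$. In both cases
\[
V_n\le C\Big(h^2+\frac{\lambda_n}{nh^d}\Big).
\]
Together with \eqref{eq:bias} and Lemma \ref{lem:decomp}(a), this proves \eqref{eq:main}.

For the stated choice of $s$, we have $h_*\le h\le2h_*$ with $h_*=(\lambda_n/n)^{1/(2\beta+d)}$. Then $nh^d\ge1$, and each of $h^2$, $h^{2\beta}$, $\lambda_n/(nh^d)$ and $1/M$ is at most $4h_*^{2\beta}$. \qed

\subsubsection{Proof of Theorem \ref{thm:plane} (Lower bound in dimension two)}

Let $h=(\log n/n)^{1/(2\beta+2)}$, so that the desired bound is $ch^{2\beta}$. Let $F(r)=\P(\|X_I-X\|\le r)$. This function does not depend on $f^\star$. We distinguish two cases.

\paragraph{Case 1: $F(h)\le1/4$}
We show that the bias is large. Divide $[0,1]^2$ into squares of side $a=1/\lceil2/h\rceil\in[h/3,h/2]$. Let $Q(x)$ be the square containing $x$, and let $\varphi(x)=\operatorname{dist}(x,\partial Q(x))^\beta$. The maximum of $\varphi$ is $\varphi_0=(a/2)^\beta$. Comparing $\varphi/\varphi_0$ with a pyramid of height one gives $\E\varphi(X)\ge\varphi_0/3$.

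For any signs $(\omega_Q)$, the function $f_\omega(x)=\frac L2\omega_{Q(x)}\varphi(x)$ lies in $\mathcal H(\beta,L)$. Draw the signs independently and uniformly. The bias at $X$ is a linear form in the signs, so its mean square is at least the square of the coefficient of $\omega_{Q(X)}$. By Lemma \ref{lem:decomp}(b) and Jensen's inequality, the risk averaged over $\omega$ is at least
\[
\frac{L^2}4\,\E\Big(\varphi(X)-\sum_{i:X_i\in Q(X)}W_i(X)\varphi(X_i)\Big)^2\ge\frac{L^2\varphi_0^2}4\Big(\frac13-F(h)\Big)^2\ge cL^2h^{2\beta}.
\]
Here we used that each square has diameter at most $h$.

\paragraph{Case 2: $F(h)>1/4$}
We show that the variance is large. For a leaf $v$, let $X_v$ be its input. The outer cell $O_v$ is convex. Let $a_v$ be its area, $D_v$ its diameter, and $w_v\le D_v$ its width orthogonally to a diameter. Then $O_v$ lies in a $D_v\times w_v$ rectangle, and $a_v\ge D_vw_v/2$ by convexity. A disc of radius $h$ therefore meets $O_v$ in area at most $\min(a_v,2hw_v)\le4a_v\min(1,h/D_v)$. Since $A_v\subset O_v$,
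\begin{equation}\label{eq:Fh}
\frac14<F(h)\le4\,\E\sum_{v\text{ leaf}}a_v\min(1,h/D_v).
\end{equation}

Let $0<r\le h$, and write $\mathbb B(z,r)$ for the disc of radius $r$ centered at $z$. By Lemma \ref{lem:outer}(a),
\[
\vol\big(A_v\cap\mathbb B(X_v,r)\big)\ge\tfrac14\vol\big(O_v\cap\mathbb B(X_v,2r)\big).
\]
Suppose that $w_v\le r$. Then $O_v$ splits into at most $\lceil D_v/r\rceil$ pieces $P$ of diameter at most $2r$. Given $\Theta$ and $\mathcal F_v$, the point $X_v$ is uniform on $O_v$, by Lemma \ref{lem:outer}(b). So the conditional mean of $\vol(O_v\cap\mathbb B(X_v,2r))$ is at least
\[
\sum_P\frac{\vol(P)^2}{a_v}\ge\frac{a_v}{\lceil D_v/r\rceil}\ge\frac{a_v}2\min(1,r/D_v)\ge\frac r{2h}\,a_v\min(1,h/D_v).
\]
If instead $w_v>r$, then $a_v>r^2/2$. By Lemma \ref{lem:outer}(c), the expected sum of $a_v$ over such leaves is at most $2r^{-2}\sum_v\E a_v^2\le C_2/(nr^2)$, where $C_2$ is an absolute constant. Combining these bounds with \eqref{eq:Fh}, we get
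\[
F(r)\ge\frac r{8h}\Big(\frac1{16}-\frac{C_2}{nr^2}\Big)\ge\frac r{256\,h}\qquad\text{for }r_0:=\sqrt{32C_2/n}\le r\le h.
\]

Since $1/(2\beta+2)<1/2$, for $n$ large we have $\Gamma:=\log(h/r_0)\ge\max(1,c\log n)$. We apply Lemma \ref{lem:decomp}(c) to
\[
g(z)=\int_{r_0}^h\ind_{\|z\|\le r}\,\frac{dr}{r^2}\le\frac{\ind_{\|z\|\le h}}{\max(\|z\|,r_0)}.
\]
This function satisfies
\[
\E g(X_I-X)=\int_{r_0}^hF(r)\,\frac{dr}{r^2}\ge\frac{\Gamma}{256\,h},\qquad\int g^2\le\pi+2\pi\Gamma\le3\pi\Gamma.
\]
Hence $V_n\ge c\,\Gamma/(nh^2)\ge c\log n/(nh^2)=ch^{2\beta}$. Lemma \ref{lem:decomp}(b) completes the proof. \qed

\end{document}
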